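# Absolutely continuous spectrum for the Anderson model on a tree: a first moment proof of Klein's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the weakly disordered Anderson model on the Bethe lattice has purely absolutely continuous spectrum inside the free band. The proof rests on two elementary inequalities in the upper half plane. It applies to every single site distribution of finite variance and gives an explicit bound on the admissible disorder.

## Model and Statement of Main Results

In three or more dimensions, the Anderson model [An] is expected to retain absolutely continuous spectrum when the disorder is weak. A proof on $\mathbb Z^d$ for uniformly distributed potentials has recently been announced [O]. On the Bethe lattice the result goes back to Klein [Kl], who used supersymmetry. Aizenman, Sims and Warzel [ASW] proved stability of the absolutely continuous component, and Froese, Hasler and Spitzer [FHS1] obtained purity by hyperbolic geometry. Their method was simplified and extended in [FHS2, H, KLW, AB], and Drogin and Smart [DS] reached energies outside the free band.

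The closest earlier work is the short proof of Jakšić and Last [JL2], which builds on [DS]. They show, by contradiction along sequences, that the forward Green function converges in probability to its free value. They then apply a zero–one law and exclude singular spectrum with the structure theorem of [JL1]. This requires an absolutely continuous single site distribution with finite fourth moment.

Here we prove the main theorem of [FHS1] by a direct estimate of one first moment. No compactness argument, zero–one law or structure theorem is needed, and singular distributions such as the Bernoulli distribution are allowed. The only outside inputs are basic facts about resolvents and spectral measures.

Fix an integer $K\ge2$ and let $\mathbb B$ be the infinite tree in which all vertices have degree $K+1$. The case treated in [FHS1] is $K=2$. On $\ell^2(\mathbb B)$ consider
$$
H=\Delta+kq ,
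$$
where $\Delta$ is the adjacency operator and $k\in\mathbb R$. The values $q(x)$ of the potential are independent real random variables whose common distribution has mean $m$ and variance $\sigma^2<\infty$. Since $\Delta$ is bounded, $H$ is self-adjoint on the domain of $kq$.

**Theorem 1.** *Let $0<E<2\sqrt K$. For all sufficiently small $|k|$, almost surely, $[-E,E]$ is contained in the absolutely continuous spectrum of $H$ and meets neither the point spectrum nor the singular continuous spectrum. When $m=0$ it suffices that*
$$
|k|\,\sigma<\frac{4K-E^2}{20\sqrt{2K}}\,. \tag{1}
$$

For $K=2$, condition (1) reads $|k|\sigma<(8-E^2)/40$. A threshold of order $\sqrt K$ was obtained earlier in [AB], assuming a finite fourth moment. Klein's hypotheses include all distributions of finite variance, and also the Cauchy distribution, which we do not treat.

As in [Kl] and [FHS1], the theorem follows from a bound on the Green function $G_x(\lambda)=\langle\delta_x,(H-\lambda)^{-1}\delta_x\rangle$. Let $\mathbb H$ be the open upper half plane and let
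$$
R(E,\epsilon)=\{\lambda\in\mathbb H:\ |\operatorname{Re}\lambda|\le E,\ \operatorname{Im}\lambda\le\epsilon\}.
$$

**Theorem 2.** *Suppose that $m=0$, $0<E<2\sqrt K$ and (1) holds. Then there is an $\epsilon>0$ such that, for every vertex $x$,*
$$
\sup_{\lambda\in R(E,\epsilon)}\mathbb E\left[|G_x(\lambda)|^2+\frac1{\operatorname{Im}G_x(\lambda)}\right]<\infty .
$$

## Outline of the Proof

In this section we state the main estimate, Theorem 3, and deduce Theorems 1 and 2 from it.

Fix $\lambda\in\mathbb H$ and a vertex $x$. Deleting $x$ leaves $K+1$ branches, rooted at the neighbours $x_1,\dots,x_{K+1}$ of $x$. Let $H_i$ be the restriction of $H$ to the $i$th branch. The forward Green functions
$$
z_i=\langle\delta_{x_i},(H_i-\lambda)^{-1}\delta_{x_i}\rangle
$$
lie in $\mathbb H$ and satisfy $|z_i|\le1/\operatorname{Im}\lambda$. They are independent, identically distributed, and independent of $q(x)$. Set
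$$
w=\lambda-kq(x)+z_1+\dots+z_K,\qquad z=-1/w . \tag{2}
$$
Then
$$
G_x(\lambda)=-\frac1{w+z_{K+1}},\qquad\text{and $z$ has the same distribution as $z_1$.} \tag{3}
$$
To check this standard recursion, let $\psi=(H-\lambda)^{-1}\delta_x$. On the $i$th branch $(H_i-\lambda)\psi=-\psi(x)\delta_{x_i}$, so $\psi(x_i)=-z_i\psi(x)$. Substituting this in $((H-\lambda)\psi)(x)=1$ gives the formula for $G_x$. The same calculation with the last branch removed identifies $z$ with the Green function at $x$ of the remaining tree, which is again a copy of a branch.

Let $w_\lambda$ be the solution in $\mathbb H$ of $w_\lambda+K/w_\lambda=\lambda$. There is exactly one, since the two solutions are non-real and have product $K$. With $z_\lambda=-1/w_\lambda$ we have
$$
w_\lambda=\lambda+Kz_\lambda,\qquad |w_\lambda|^2>K . \tag{4}
$$
The inequality follows from $(1-K/|w_\lambda|^2)\operatorname{Im}w_\lambda=\operatorname{Im}\lambda>0$.

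We use the weight introduced in [FHS1],
$$
\operatorname{cd}(\zeta)=\frac{|\zeta-z_\lambda|^2}{\operatorname{Im}\zeta},\qquad\zeta\in\mathbb H,
$$
and the moment
$$
A=\mathbb E\left[\frac1{\operatorname{Im}z}\right].
$$
For fixed $\lambda$, both $A$ and $\mathbb E[\operatorname{cd}(z)]$ are finite. Indeed, $w$ is square integrable by (2), $1/\operatorname{Im}z=|w|^2/\operatorname{Im}w\le|w|^2/\operatorname{Im}\lambda$, and $z$ is bounded. The inequality between the harmonic and arithmetic means also gives
$$
\mathbb E\left[\frac1{\operatorname{Im}w}\right]\le\mathbb E\left[\frac1{\sum_{i=1}^K\operatorname{Im}z_i}\right]\le\frac AK . \tag{5}
$$

**Theorem 3.** *If $m=0$, then for all $\lambda\in\mathbb H$ and $k\in\mathbb R$,*
$$
\mathbb E[\operatorname{cd}(z)]\le\kappa A,\qquad\text{where }\ \kappa=5\sqrt2\,K^{-3/2}|k|\sigma .
$$

**Proof of Theorem 2.** Let $b=\operatorname{Im}z_\lambda$, so that $0<b<1$ by (4). Since
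$$
\operatorname{cd}(z)\ge\frac{(\operatorname{Im}z-b)^2}{\operatorname{Im}z}\ge\frac{b^2}{\operatorname{Im}z}-2b,
$$
Theorem 3 gives
$$
(b^2-\kappa)A\le2 .
$$
For $|\operatorname{Re}\lambda|\le E$ we have $z_\lambda=(-\lambda+i\sqrt{4K-\lambda^2})/(2K)$, with the principal square root. As $\operatorname{Re}\sqrt\xi\ge\sqrt{\operatorname{Re}\xi}$ when $\operatorname{Re}\xi>0$, it follows that
$$
b\ge\frac{\sqrt{4K-E^2}-\operatorname{Im}\lambda}{2K}.
$$
Condition (1) says exactly that $\kappa<(4K-E^2)/(4K^2)$. So for small $\epsilon$ the number $b^2-\kappa$ has a positive lower bound on $R(E,\epsilon)$, and $A$ is bounded there.

It remains to pass to $G_x$. By (3),
$$
|G_x|^2\le\frac1{(\operatorname{Im}z_1+\operatorname{Im}z_2)^2}\le\frac1{4\operatorname{Im}z_1\operatorname{Im}z_2},
$$
so $\mathbb E|G_x|^2\le A^2/4$ by independence. By (3) and the Cauchy–Schwarz inequality,
$$
\frac1{\operatorname{Im}G_x}=\frac{|w+z_{K+1}|^2}{\operatorname{Im}w+\operatorname{Im}z_{K+1}}\le\frac{|w|^2}{\operatorname{Im}w}+\frac{|z_{K+1}|^2}{\operatorname{Im}z_{K+1}} .
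$$
The first term on the right equals $1/\operatorname{Im}z$. The second has the distribution of $|z|^2/\operatorname{Im}z=1/\operatorname{Im}w$. Hence $\mathbb E[1/\operatorname{Im}G_x]\le A+A/K$ by (5). $\square$

**Proof of Theorem 1.** Suppose first that $m=0$ and (1) holds. Choose $E'\in(E,2\sqrt K)$ for which (1) still holds, and let $I=(-E',E')$. By Theorem 2, Fubini's theorem and Fatou's lemma, the following is true almost surely. For each $x$ there are a constant $C<\infty$ and a sequence $\eta_n\downarrow0$ with
$$
\int_I\left(|G_x(s+i\eta_n)|^2+\frac1{\operatorname{Im}G_x(s+i\eta_n)}\right)ds\le C .
$$
The probability measures $\pi^{-1}\operatorname{Im}G_x(s+i\eta_n)\,ds$ converge weakly to the spectral measure $\mu_x$ of $\delta_x$. Thus $|\int f\,d\mu_x|\le\sqrt C\,\|f\|_{L^2}$ for every continuous $f$ with compact support in $I$, and so $\mu_x$ has a square integrable density on $I$. The vectors $\delta_x$ form a basis, so $H$ has no singular spectrum in $I$.

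For a compact interval $J\subset I$, the Cauchy–Schwarz inequality gives
$$
|J|^2\le C\int_J\operatorname{Im}G_x(s+i\eta_n)\,ds .
$$
In the limit, $\mu_x(J)\ge|J|^2/(\pi C)$. Hence all of $I$ lies in the spectrum.

For general $m$, fix $E_1\in(E,2\sqrt K)$. When $|k|$ is small, (1) holds with $E_1$ in place of $E$, and $|km|\le E_1-E$. Now apply the centred case to $H-km=\Delta+k(q-m)$ on $[-E_1,E_1]$. $\square$

## Analysis of $u$

To prove Theorem 3 we follow the complex quantity
$$
u(\zeta)=\frac{\zeta-z_\lambda}{\operatorname{Im}\zeta},\qquad\text{for which}\quad\operatorname{cd}(\zeta)=|u(\zeta)|^2\operatorname{Im}\zeta,
$$
through the two steps of (2). Summing the branches essentially averages $u$, and the weighted variance of this average is paid for by a decrease of $\operatorname{cd}$. The inversion then moves the average by at least $\sqrt K\operatorname{cd}(z)$. The following deterministic lemma makes both statements precise.

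**Lemma 4.** *Let $\lambda,z_1,\dots,z_K\in\mathbb H$ and $t\in\mathbb R$. Put*
$$
w=\lambda-t+\sum_{i=1}^Kz_i,\qquad z=-\frac1w,\qquad v=\frac{w-w_\lambda}{\operatorname{Im}w}.
$$
*Then*
$$
\sum_{i=1}^K|u(z_i)-v|^2\operatorname{Im}z_i\le\sum_{i=1}^K\operatorname{cd}(z_i)-K\operatorname{cd}(z)-2t\operatorname{Re}v \tag{6}
$$
*and*
$$
\sqrt K\,\operatorname{cd}(z)\le|u(z)-v| . \tag{7}
$$

**Proof.** From $z-z_\lambda=(w-w_\lambda)/(ww_\lambda)$ and $\operatorname{Im}z=\operatorname{Im}w/|w|^2$ we get
$$
u(z)=\frac{\overline w}{w_\lambda}\,v,\qquad |w_\lambda|^2\operatorname{cd}(z)=|v|^2\operatorname{Im}w . \tag{8}
$$
By (4),
$$
\sum_i u(z_i)\operatorname{Im}z_i=\sum_i(z_i-z_\lambda)=v\operatorname{Im}w+t .
$$
Also $\sum_i\operatorname{Im}z_i\le\operatorname{Im}w$. Expanding the squares therefore gives
$$
\begin{aligned}
\sum_i|u(z_i)-v|^2\operatorname{Im}z_i
&=\sum_i\operatorname{cd}(z_i)-2\operatorname{Re}\big[(v\operatorname{Im}w+t)\,\overline v\,\big]+|v|^2\sum_i\operatorname{Im}z_i\\
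&\le\sum_i\operatorname{cd}(z_i)-|v|^2\operatorname{Im}w-2t\operatorname{Re}v .
\end{aligned}
$$
By (8) and (4), $|v|^2\operatorname{Im}w\ge K\operatorname{cd}(z)$, and (6) follows.

Since $w$ and $w_\lambda$ both lie in $\mathbb H$, we have $|\overline w-w_\lambda|\ge|w-w_\lambda|=|v|\operatorname{Im}w$. So, by (8),
$$
|u(z)-v|=\frac{|\overline w-w_\lambda|\,|v|}{|w_\lambda|}\ge\frac{|v|^2\operatorname{Im}w}{|w_\lambda|}=|w_\lambda|\operatorname{cd}(z).
$$
Together with (4) this proves (7). $\square$

## Proof of Theorem 3

Apply Lemma 4 to the random variables in (2), with $t=kq(x)$, and take expectations in (6). All terms are integrable, since $\operatorname{cd}(z)$ is integrable and $t$ and $v$ are square integrable. By (3), the terms containing $\operatorname{cd}$ cancel.

In the last term of (6),
$$
\operatorname{Re}v=\frac{\operatorname{Re}(\lambda-w_\lambda+z_1+\dots+z_K)-t}{\operatorname{Im}w}.
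$$
Here $t$ has mean zero and is independent of $z_1,\dots,z_K$, hence also of $\operatorname{Im}w$. Using (5),
$$
\mathbb E[-2t\operatorname{Re}v]=2k^2\sigma^2\,\mathbb E\left[\frac1{\operatorname{Im}w}\right]\le\frac{2k^2\sigma^2A}K .
$$
By symmetry, the $K$ terms on the left of (6) have equal expectations, so each expectation is at most $2k^2\sigma^2A/K^2$. The Cauchy–Schwarz inequality gives, for $1\le i\le K$,
$$
\mathbb E|u(z_i)-v|\le\Big(A\;\mathbb E\big[|u(z_i)-v|^2\operatorname{Im}z_i\big]\Big)^{1/2}\le\delta,\qquad\text{where }\ \delta=\frac{\sqrt2\,|k|\sigma A}K .
$$
Since $K\ge2$, it follows that
$$
\mathbb E|u(z_1)-u(z_2)|\le2\delta .
$$

Now use the remaining branch. The variable $z_{K+1}$ is independent of $(z,z_1)$, so by (3) both $(z,z_{K+1})$ and $(z_{K+1},z_1)$ are distributed like $(z_1,z_2)$. By (7) and the triangle inequality,
$$
\sqrt K\;\mathbb E[\operatorname{cd}(z)]\le\mathbb E|u(z)-u(z_{K+1})|+\mathbb E|u(z_{K+1})-u(z_1)|+\mathbb E|u(z_1)-v|\le5\delta .
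$$
Since $5\delta/\sqrt K=\kappa A$, this is the claim. $\square$

**Remark.** Several ingredients come from earlier work.

- The weight $\operatorname{cd}$ and its convexity, of which (6) is a version with remainder, are from [FHS1].
- The cancellation of the term linear in a centred potential is used in [FHS2] for decaying potentials.
- The principle that near equality in a convexity inequality forces independent branches to concentrate appears in [ASW], and again in [DS], [JLW] and [JL2]. In [DS] and [JL2] the point of concentration is then identified from the fixed point equation.
- The improvement of inverse moments by independence of the branches is exploited in [AW].
- The passage from a second moment bound on $G_x$ to purity is Klein's [Kl].

The simplification here comes from measuring concentration by $u$. Inequality (7) then bounds $\operatorname{cd}$ linearly by the fluctuation that (6) controls, so the estimate closes at the level of first moments.
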